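\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A max-flow min-cut theorem for adaptive streaming erasure codes in relay networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies streaming codes over an arbitrary acyclic network of adaptive relays. Each link has its own packet size and propagation delay, and in every window of $W$ slots it introduces either a burst or a bounded number of arbitrary erasures. Every message must be recovered within $T<W$ slots. We prove a cut-set bound in which a link of the cut pays for its erasures once per deadline if no path leads from it back to the source side, and only once per window otherwise. For long deadlines, we construct codes within $O(1/(TW))$ of this bound for every series-parallel network and for every network with a unique minimum cut, hence for generic packet sizes on any acyclic graph. When erasures are counted over the whole time axis ($W=\infty$), this gives the exact capacity of these networks, which include the multi-hop and multi-link relay networks. For all remaining networks we determine the capacity at $W=\infty$ up to $O(T^{-2})$, and we show that its $1/T$ term is NP-hard to compute.
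\end{abstract}

\begin{IEEEkeywords}
Streaming, Low-Latency, Adaptive Relay, Packet Erasure Channel, Max-Flow Min-Cut, Network Coding
\end{IEEEkeywords}

\section{Introduction}

Interactive services such as conferencing, cloud gaming and remote control produce data continuously, and a packet that misses its deadline is of no use to them. End-to-end retransmission is often too slow. Streaming codes protect such data by forward error correction, and the highest rate at which they can do so over a single link is known exactly \cite{MS,Badr,FongP2P,KK}.

Much less is known about networks. Fong et al.\ \cite{FongRelay} found the capacity of the three-node network for relays that ignore the erasure pattern. Facenda et al.\ \cite{Adaptive} showed that a relay can do strictly better by adapting to the erasures it observes, and gave lower and upper bounds that in general do not meet. For larger networks there are constructions for particular topologies \cite{Multihop,Multilink} but, to our knowledge, no counterpart of the max-flow min-cut theorem.

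This paper gives one for long deadlines. The value of a cut is a sum of point-to-point streaming capacities, and two features of this sum are specific to adaptive relays. First, a link loses part of its deadline to the erasures downstream of it, but none to the erasures upstream. Second, the deadline matters only for those links of the cut whose erasures cannot be reported to the source side. A link that crosses the cut backwards can therefore raise the capacity while carrying no data.

\subsection{Related Works and Applications}

A path through several gateways is modeled by the multi-hop network of Domanovitz et al.\ \cite{Multihop}, from which we take the use of headers. A device with several interfaces is modeled by the multi-link network of \cite{Multilink}. For three nodes, \cite{Subset} simplifies the scheme of \cite{Adaptive}, and \cite{Singhvi,LMZ,WMLZ} give non-adaptive codes for burst erasures. All these networks are special cases of ours. Under short deadlines, routing can be suboptimal even without erasures \cite{WangChen}.

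Our scheme uses the block codes of \cite{FongP2P}, the observation of \cite{FongRelay} that the symbols of a packet can have different decoding delays, and a busy-period argument in the style of \cite{Cruz}. Our converse builds on the periodic erasure patterns of \cite{MS,Badr} and the downstream bursts of \cite{FongRelay}. That backward links across a cut can matter was found by Kim et al.\ \cite{Kim}, for adversarial errors without deadlines. Networks with a unique minimum cut were singled out in the delay analysis of \cite{Dikaliotis}.

\section{System Model and Main Results}

A \emph{network} is a finite directed acyclic multigraph $G=(V,E)$ with a source $s$ and a destination $d$, in which every node lies on an $s$--$d$ path. A link $e=(u,v)$ has tail $u$ and head $v$. It has a rational \emph{width} $c_e>0$, an integer propagation delay $\delta_e\ge0$, and integer erasure parameters $N_e\le B_e$, which are both zero or both positive.

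\begin{definition}[Streaming code]
In an $(n,k,T)_q$ streaming code, the source observes a message $m(t)\in\mathbb F_q^k$ in each slot $t\ge0$. In slot $t$, the tail of each link $e$ sends a packet in $\mathbb F_q^{c_en}$, which is an arbitrary function of its observations up to and including that slot. In slot $t+\delta_e$ the head observes either this packet or an erasure. The destination estimates $m(t)$ in slot $t+T$. The rate is $k/n$.
\end{definition}

\begin{definition}[Erasures and capacity]
Let $T<W\le\infty$. An erasure pattern on $e$ is \emph{admissible} if, in every interval of $W$ slots, the erasures either number at most $N_e$ or form one run of length at most $B_e$. For $W=\infty$ the interval is the whole time axis, and $1/W=0$. The capacity $C(T,W)$ is the supremum of the rates of codes that recover every message under every choice of admissible patterns.
\end{definition}

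Arbitrary erasures correspond to $B_e=N_e$, and bursts to $N_e=1$. The definitions in \cite{Adaptive,FongRelay,Multihop,Multilink} use $W=\infty$, and their sliding-window variant is $W=T+1$. The capacity of a single link of unit width with decoding delay $w-1$ is \cite{FongP2P}
\begin{equation}
r_e(w)=\frac{w-N_e}{w-N_e+B_e}\qquad(w>B_e).
\end{equation}
We put $r_e(w)=0$ for $w\le B_e$, and $r_e(\infty)=1$.

\begin{definition}[Cuts and silent links]
A \emph{cut} is a set $S\subseteq V\setminus\{d\}$ that contains $s$ and all of whose nodes can be reached from $s$ inside $S$. Let $\partial S$ be the set of links leaving $S$, and $c(S)$ their total width. A \emph{minimum cut} minimizes $c(S)$. A link of $\partial S$ is \emph{silent} if no path leads from its head to $S$. The cut is \emph{one-way} if all links of $\partial S$ are silent or, equivalently, if no link enters $S$.
\end{definition}

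Any set $S'$ containing $s$ but not $d$ contains a cut $S$ with $\partial S\subseteq\partial S'$, so the usual max-flow min-cut theorem holds with this definition.

For $u\in S$, let $\sigma_S(u)$ be the least propagation delay of a path from $s$ to $u$ inside $S$. For $v\in V$, let $\tau(v)$ be the minimum of $\sum_{f\in P}(\delta_f+B_f)$ over all paths $P$ from $v$ to $d$. For $e=(u,v)\in\partial S$, define
\begin{equation}
w_e(S)=\begin{cases}T+1-\sigma_S(u)-\delta_e-\tau(v),&\text{if $e$ is silent},\\ W,&\text{otherwise},\end{cases}
\end{equation}
and set
\begin{equation}\label{eq:U}
U(T,W)=\min_S\ \sum_{e\in\partial S}c_e\,r_e\big(w_e(S)\big).
\end{equation}
The sum is $c(S)-O(1/T)$, so for large $T$ the minimum is attained at a minimum cut.

\begin{theorem}\label{thm:main}
Suppose that (a) every minimum cut is one-way, or that (b) the minimum cut is unique. There are constants $K$ and $T_0$, depending only on the network, such that for $T_0\le T<W\le\infty$,
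\begin{equation}
U(T,W)-\frac{K}{TW}\le C(T,W)\le U(T,W).
\end{equation}
In particular, $C(T,\infty)=U(T,\infty)$ for all $T\ge T_0$.
\end{theorem}

Condition (a) holds for all series-parallel networks, and condition (b) holds for generic widths (Proposition~\ref{prop:classes}). Without either condition, we have the following.

\begin{theorem}\label{thm:all}
For every network, as $T\to\infty$,
\[
C(T,\infty)=U(T,\infty)-O(T^{-2})=F-\frac{\kappa}{T}+O(T^{-2}).
\]
Here $F=\min_Sc(S)$, and $\kappa$ is the largest value, among minimum cuts, of the sum of $c_eB_e$ over the silent links.
\end{theorem}

\section{Proposed Scheme}

This section proves the lower bound in Theorem~\ref{thm:main}. Case (a) is the following proposition without side streams. The side streams are needed for case (b).

\begin{proposition}\label{prop:ach}
Suppose that every minimum cut is one-way, and let $K_0$ be a positive integer. There are $K$ and $T_0$, depending only on the network and $K_0$, such that the following holds for $T_0\le T<W$ and suitably divisible $n$.

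Consider at most $K_0$ side streams of symbols. Stream $j$ enters at a node $h_j$ and brings at most $n(\rho_jx+K_0)$ symbols in any $x$ consecutive slots, where $\rho_j\in[0,K_0/T]$ is rational. The entry times need not be known in advance. Then every side symbol can be delivered to $d$ within $T-K_0$ slots of its entry, while messages are delivered with delay $T$ at a rate of at least
\[
U(T,W)-\sum_j\rho_j-\frac{K}{TW}.
\]
\end{proposition}

Write $H=1+\sum_e(\delta_e+B_e)$, $c_\Sigma=\sum_ec_e$ and $c_{\min}=\min_ec_e$. A constant is a number that depends only on the network and $K_0$, and ``large $T$'' means that $T$ exceeds a constant. We take $q$ large and choose $n$ so that all symbol counts are integers. For $T\ge H$, admissibility gives two facts.
\begin{itemize}
\item[(F1)] Any $x$ consecutive slots contain at most $B_e(x/W+1)$ erasures of link $e$, and at most $B_e$ if $x\le W$.
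\item[(F2)] If a symbol is repeated in $B_f+1$ consecutive slots on each link $f$ of a path, starting when it first reaches the tail of $f$, then it traverses the path within $\sum_f(\delta_f+B_f)<H$ slots.
\end{itemize}

\begin{remark}\label{rem:header}
In our constructions a symbol is a vector of $\mu$ field elements together with a label that identifies it and says how it is to be forwarded. Linear codes act on whole symbols, labels included. Symbols live for a bounded time, so labels have bounded length. Each packet also has a header listing those erasures of the last $H$ slots, on any link, that its sender knows of. By (F2), an erasure on $e$ is known within $H$ slots at every node reachable from the head of $e$. Labels and headers do not grow with $\mu$. Their cost vanishes as $\mu\to\infty$, and we omit it from all rates.
\end{remark}

\subsection{Main Ideas}

\subsubsection{Fixed codes with adaptive contents}
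Each link runs a fixed diagonally interleaved code, as long as the downstream links allow. A relay adapts only in choosing which symbols to place in it. Just a constant number of positions in each codeword are decoded so slowly that they need fresh symbols, and thin dedicated streams supply these.

\subsubsection{Waiting time as a reserve}
All other symbols travel ahead of schedule and can afford to wait. Symbols delayed by an erasure overtake them. The damage becomes a bounded backlog, so the spare rate that is needed is governed by $W$ and vanishes for $W=\infty$.

\subsubsection{Repair on request}
A cut link that is not silent carries no parity. Its parities are stored at a source-side node that hears of its erasures, and they cross the cut only when needed.

\subsection{Example}\label{sec:example}

Consider three nodes with unit widths, no propagation delay, $N_1=1$ and $N_2=2$ arbitrary erasures, $T=4$ and $W=\infty$. Let $m(t)=(\alpha_t,\beta_t,\gamma_t)$, with $m(t)=0$ for $t<0$. The source sends
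\[
(\alpha_t,\ \beta_t,\ \gamma_t,\ \gamma_{t-1},\ \alpha_{t-1}+\beta_{t-2}).
\]
If packet $x$ is erased, the relay obtains $\alpha_x,\gamma_x$ in slot $x+1$ and $\beta_x$ in slot $x+2$. For each $t\ge-1$ the relay spreads a systematic $[5,3]$ maximum distance separable (MDS) codeword over slots $t,\dots,t+4$, with the following information symbols.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Codeword&Slot $t$&Slot $t+1$&Slot $t+2$\\\hline
$t<x$&$\alpha_t$&$\beta_t$&$\gamma_{t+1}$\\\hline
$t=x$&$0$&$\alpha_t$&$\beta_t$\\\hline
$t>x$&$\alpha_t$&$\beta_t$&$\gamma_t$\\\hline
\end{tabular}
\end{center}
Every entry is available in time, and codeword $t$ is decoded by slot $t+4$. The relay runs one symbol ahead until the erasure uses up this lead. The rate is $3/5=U(4,\infty)$.

For these parameters, \cite{Adaptive} achieves $6/11$ and gives the upper bound $4/7$. That bound uses recurring erasures on the first link and is valid for $W=T+1$. The example shows that it fails for $W=\infty$. The two models, treated as equivalent in \cite[Remark~1]{Adaptive}, thus differ when relays adapt.

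\subsection{Code Parameters}

We use the block code behind \cite[Theorem~1]{FongP2P}.

\begin{lemma}[\cite{FongP2P}]\label{lem:block}
Let $w>B\ge N\ge1$. Over every sufficiently large field there is a systematic linear code of dimension $w-N$ and length $\ell=w-N+B$ with the following property. If every $w$ consecutive coordinates contain at most $N$ erasures or one run of at most $B$, then information coordinate $i\ge0$ is determined by the unerased coordinates of index at most $\min\{i+w-1,\ell-1\}$.
\end{lemma}

For $B=N=0$ we use the identity code. Let $\sigma(u)$ be the least propagation delay from $s$ to $u$. For each link $e=(u,v)$, put
\[
w_e=T+1-\sigma(u)-\delta_e-\tau(v),\quad k_e=w_e-N_e,\quad \ell_e=k_e+B_e,\quad \lambda_e=c_e/\ell_e.
\]
For large $T$ we have $B_e<w_e\le W$ and $T/2\le\ell_e\le2T$. Hence $\lambda_e\ge c_{\min}/(2T)$ and $\Lambda:=\sum_e\lambda_e\le2c_\Sigma/T$.

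In every slot, link $e$ starts $\lambda_en$ codewords of the code with parameters $(w_e,B_e,N_e)$. Coordinate $i$ is sent $i$ slots after the start, and coordinates at negative times are zero. A packet thus has $\lambda_en$ information positions of each \emph{rank} $i\in\{0,\dots,k_e-1\}$, and $k_e\lambda_e=c_er_e(w_e)$. These positions may be filled arbitrarily in the slot in which they are sent.

If a symbol sent in slot $x$ at rank $i$ is erased, the head decodes it and \emph{releases} it for forwarding in slot
\begin{equation}\label{eq:release}
x+\delta_e+\min\{w_e-1,\ \ell_e-1-i\}.
\end{equation}
By (F1), the symbols released from $e$ in one slot come from at most $B_e$ packets. In an erased packet, at most $B_e-N_e+1\le B_e$ ranks share a release time. Therefore at most $H^2\Lambda n$ symbols are released per slot in the whole network.

Finally, define
\begin{align*}
b&=\lceil2(K_0^2+Hc_\Sigma+3)/c_{\min}\rceil,& A_1&=|E|(b+H),& A_2&=\lceil4H^3c_\Sigma/c_{\min}\rceil,\\
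A&=K_0+A_1+|E|A_2+H,& K_1&=2AH^2c_\Sigma,& \eta&=K_1/(TW).
\end{align*}

\subsection{Source Encoding}

For each link $e=(u,v)$, fix an $s$--$d$ path $P_e$ that reaches $u$ with propagation delay $\sigma(u)$ and then uses $e$. The source assigns $A\lambda_en$ symbols of every message to $P_e$. They form the \emph{express stream} of $e$.

Fix a path $Q_j$ from $h_j$ to $d$ for each side stream. For each link $f$, put
\begin{equation}\label{eq:y}
y_f=c_fr_f(w_f)-A\sum_{e:f\in P_e}\lambda_e-\eta,\qquad c'_f=y_f-\sum_{j:f\in Q_j}\rho_j.
\end{equation}
Both numbers are $c_f-O(1/T)$. For large $T$ they are at least $c_f/2$, and a cut $S$ that is minimum for the widths $c'$ is also minimum for $c$. This cut is one-way. So $w_f(S)=w_f$ on $\partial S$, each $P_e$ uses exactly one link of $\partial S$, and each $Q_j$ uses at most one. A maximum flow for $c'$ therefore has value
\[
\phi\ge U(T,W)-A\Lambda-\sum_j\rho_j-|E|\eta.
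\]
Decompose a rational maximum flow into paths. To a path of flow $z$, assign $zn$ further symbols of every message. The rate is then $\phi+A\Lambda$, as Proposition~\ref{prop:ach} requires with $K=|E|K_1$.

We call these symbols and the side symbols \emph{ordinary}. In any $x$ consecutive slots, at most $n(y_fx+K_0^2)$ ordinary symbols whose paths contain $f$ enter the network.

\subsection{Relay Encoding}

\subsubsection{Forwarding rules}
An erased ordinary symbol is called \emph{late} from then on, and it continues along its path after each release. An erased express symbol becomes \emph{urgent}. On release at a node $v$, it leaves its path and is sent to $d$ by repetition, as in (F2), along a path attaining $\tau(v)$. Erased copies of urgent symbols are ignored.

In each slot, the tail of $f$ fills the information positions as follows.
\begin{enumerate}
\item Ranks below $A$ hold the express stream of $f$ and nothing else.
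\item All late symbols that need $f$ are placed in the $A_2$ highest ranks.
\item All other express symbols and all urgent copies that need $f$ take free positions of rank at least $A$.
\item The remaining positions of rank at least $A$ are filled from a queue of ordinary symbols, in order of entry into the network.
\end{enumerate}

Only rule 4 makes a symbol wait. Thus each express stream brings the symbols of at most one message to $f$ per slot. Also, the late symbols and urgent copies sent in a slot were released during the last $H$ slots, so each kind numbers at most
\begin{equation}\label{eq:late}
H^3\Lambda n\le A_2\lambda_fn.
\end{equation}
Rules 1--3 need $O(n/T)$ positions in all, and so they can be carried out for large $T$.

\subsubsection{Worst-case waiting time}
The age of a symbol is the time since it entered the network.

\begin{lemma}\label{lem:queue}
For large $T$, an ordinary symbol has age at most $A_1$ whenever it is sent, up to and including the first link on which it is erased.
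\end{lemma}

\begin{IEEEproof}
Number the links $1,\dots,|E|$ in topological order. We show by induction that the age on link number $\nu$, say $f$, is at most $a=\nu(b+H)$. By the induction hypothesis, ordinary symbols join the queue of $f$ at age at most $a'=a-b$.

Suppose that a symbol which entered in slot $t$ is still queued at the end of slot $t+a$. Let $I=[x_0,t+a]$ be the longest interval such that, at the end of each of its slots, the queue holds a symbol which entered by slot $t$. Then $x_0\le t+a'$. Put $x=|I|$. Throughout $I$, all positions of rank at least $A$ are full. By \eqref{eq:y}, at least $n(y_f+\eta)x$ of them hold ordinary, late or urgent symbols. We bound this number from above.

The ordinary symbols sent during $I$ entered by slot $t$, by rule 4. They joined the queue during $I$, by the choice of $x_0$. So they entered in $J=[x_0-a',t]$, which has $x-b$ slots. Together with the late symbols that entered in $J$, they number at most $n(y_f(x-b)+K_0^2)$.

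Late symbols that entered after $J$ are sent in slots $t+1,\dots,t+a$. By \eqref{eq:late}, there are at most $A_1H^3\Lambda n\le n$ of them for large $T$.

A late symbol that entered before $J$ was first erased in a packet sent before $x_0$, by the induction hypothesis. If it is sent on $f$ during $I$, then at the start of $I$ it was in flight or awaiting release on some link $e$. By (F1), such symbols occupy at most $\delta_e+B_e$ packets of $e$. They number at most $Hc_\Sigma n$ in total.

An urgent copy is sent within $2T$ slots of the packet in which the symbol was erased. By (F1), the network erases at most $H(x/W+3)$ packets in $x+2T$ slots. Each holds at most $A\Lambda n$ express symbols, and each of these is repeated at most $H$ times on $f$. So the urgent copies number at most $nK_1(x/W+3)/T\le n(\eta x+1)$ for $T\ge3K_1$.

Adding the four bounds,
\[
(y_f+\eta)x\le y_f(x-b)+K_0^2+1+Hc_\Sigma+\eta x+1.
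\]
Hence $y_fb\le K_0^2+Hc_\Sigma+2$. As $y_f\ge c_{\min}/2$, this contradicts the definition of $b$.
\end{IEEEproof}

\subsubsection{Recoverability at the destination}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:ach}]
It remains to check the deadlines, and we may assume $T\ge A$. A symbol that is never erased arrives at age at most $A_1+H\le T-K_0$. By \eqref{eq:release}, an erasure on $f$ at rank at least $A$ adds at most $T-A+B_f$ slots to the propagation delay. An erasure in the $A_2$ highest ranks adds at most $A_2+B_f$.

Consider an ordinary symbol that is erased. Its first erasure is at rank at least $A$, and all later ones are in the $A_2$ highest ranks. By Lemma~\ref{lem:queue}, it arrives at age at most
\[
A_1+(T-A)+|E|A_2+H=T-K_0.
\]

Consider a symbol of the express stream of $e=(u,v)$. If it is erased on $e$, it arrives by (F2) at age at most
\[
\sigma(u)+\delta_e+(w_e-1)+\tau(v)=T.
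\]
If it is erased on another link, its rank there is at least $A$, and it arrives at age at most $T-A+H\le T$.
\end{IEEEproof}

\subsection{Links That Are Not Silent}

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm:main}(b)]
Let $S$ be the minimum cut, $E_0$ its silent links, and $E_1=\partial S\setminus E_0$. For $e\in E_1$, let $h_e$ be the topologically last node of $S$ reachable from the head of $e$. All links leaving $h_e$ belong to $E_0$. In particular $E_0$ is not empty.

By uniqueness, $S$ remains a minimum cut when every width outside $\partial S$ is lowered by $3\epsilon$, for some rational constant $0<\epsilon<c_{\min}/3$. A rational maximum flow for the lowered widths saturates $\partial S$ and vanishes on links entering $S$. It decomposes into paths that use exactly one link of $\partial S$ each. Let $\psi^0$ and $\psi^1$ be the flows formed by the paths through $E_0$ and $E_1$. We run two schemes on disjoint parts of the packets.

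\emph{The silent links.} Let $G'$ be the union of all $s$--$d$ paths that stay in $S$ until they take a link of $E_0$. Give the links of $E_0$ their full width, and every other link $f$ of $G'$ the width $\psi^0_f+\epsilon$. The flow $\psi^0$ saturates $E_0$ and no other link. So $E_0$ is the link set of the only minimum cut of $G'$, and this cut is one-way. For $e=(u,v)\in E_0$, the values $\sigma_S(u)$ and $\tau(v)$ are the same in $G'$ as in $G$. We apply Proposition~\ref{prop:ach} to $G'$, with a side stream at $h_e$ for each $e\in E_1$.

\emph{The other links.} Each $f\notin\partial S$ has width at least $\psi^1_f+2\epsilon$ left. There we diagonally interleave an MDS code with $B_f$ parities, of a constant length large enough to carry data at rate $\psi^1_f+\epsilon$. By (F1), this gives a lossless channel with constant delay. Let the constant $D$ bound the total delay of these channels along any path.

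For $e\in E_1$, message $t$ contains an additional block of $c_en$ symbols. The block follows the paths of $\psi^1$ over the lossless channels to the tail of $e$, and is sent uncoded on $e$ in slot $t+D$. If it is not erased, it continues along the same paths and reaches $d$ by slot $t+2D+H$.

Choose a constant $g\ge1$ with $\sum_{e\in E_1}c_eB_e/g\le\epsilon$, and divide the blocks of $e$ into groups of $g$ consecutive blocks. The source computes $B_e$ MDS parity blocks for each group. During the next $g$ slots it sends them to $h_e$ inside $S$, using the spare rate $\epsilon$ of the lossless channels.

Consider the group that begins in slot $t$. In slot $t+2g+D+H$, node $h_e$ holds its parities and knows, by Remark~\ref{rem:header}, how many of its blocks were erased. This number is at most $B_e$, and $h_e$ puts that many parity blocks into its side stream. By (F1), the stream brings at most $c_enB_e(x/W+2)$ symbols in any $x$ slots. We may thus take $\rho_e=c_eB_e/W$ and any integer $K_0\ge\max\{2g+D+H,\,2Hc_\Sigma,\,|E|\}$. The parities reach $d$ by slot $t+T$, and for large $T$ the whole group is decoded by then.

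The total rate is at least
\[
\sum_{e\in E_0}c_er_e(w_e(S))+\sum_{e\in E_1}c_e\Big(1-\frac{B_e}{W}\Big)-\frac{K}{TW}.
\]
Since $1-B_e/W\ge r_e(W)-B_e^2/(TW)$, the claim follows with a larger $K$.
\end{IEEEproof}

\section{Upper Bound}\label{sec:upper}

We begin with a small network that shows why silence matters. Let $(s,v)$, $(v,u)$ and $(u,d)$ have width $1$, and let $(s,u)$ and $(v,d)$ have width $2$. Each link has $N$ arbitrary erasures and no propagation delay. The unique minimum cut is $\{s,u\}$.

The point-to-point converse imagines $N$ erasures in every $T+1$ slots, although the channel may allow fewer. This is legitimate because the encoder cannot see them, and each message meets only $N$ of them. The argument applies to $(u,d)$. It fails for $(s,v)$, since $u$ can learn of those erasures and change what it sends. We therefore use imagined erasures on silent links and real ones on the others.

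For $B_e<w<\infty$, let $\Pi_e(w)$ be the periodic set of slots in which $B_e$ consecutive members alternate with $w-N_e$ non-members. Let $\Pi_e(w)$ contain all slots if $w\le B_e$, and none if $w=\infty$. Its complement has density $r_e(w)$. An interval of $w$ slots meets it in one run of at most $B_e$ slots or in at most $N_e$ slots, because an interval that meets two runs contains the gap between them.

Fix a code that recovers all messages, a cut $S$, and an integer $L$. Consider message sequences that vanish from slot $L$ on. In the \emph{reference run}, each non-silent $e\in\partial S$ erases $\Pi_e(W)$, and nothing else is erased. The \emph{transcript} of a message sequence consists of the packets sent in this run on each $e\in\partial S$ in the slots of $[0,L+T-1]\setminus\Pi_e(w_e(S))$.

\begin{lemma}\label{lem:transcript}
Different message sequences have different transcripts.
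\end{lemma}

\begin{IEEEproof}
Let $Z$ be the set of nodes outside $S$ from which $S$ cannot be reached, and let $M=V\setminus(S\cup Z)$. Then $d\in Z$ and no link leaves $Z$. The silent links of $\partial S$ end in $Z$, and the others end in $M$.

Suppose that two sequences with the same transcript first differ at $m(t)$, where $t<L$. Add the following erasures to those of the reference run, ignoring negative slots.
\begin{itemize}
\item On a silent link $e=(u,v)$, erase the slots of $\Pi_e(w_e(S))$ that lie in
\[
I_e=[\,t+\sigma_S(u),\ t+T-\tau(v)-\delta_e\,].
\]
\item On a link $f=(v',v)$ inside $Z$, erase the $B_f$ slots ending at $t+T-\tau(v)-\delta_f$.
\end{itemize}
Since $I_e$ is empty or has $w_e(S)$ slots, all patterns are admissible. The added erasures are seen only in $Z$, so all other nodes behave as in the reference run. We compare the two sequences under these erasures, up to slot $t+T$. Each of the next three claims is proved by induction in topological order.

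First, every node of $M$ makes the same observations. Its inputs come from $M$ or over non-silent links, and the packets on the latter are erased or belong to the transcript.

Second, every $u\in S$ makes the same observations before slot $t+\sigma_S(u)$. For $s$ this is the choice of $t$. Inputs from $M$ agree. A packet from $u'\in S$ that arrives before $t+\sigma_S(u)$ was sent before $t+\sigma_S(u')$, so it agrees too.

Third, every $v\in Z$ makes the same observations up to slot $t+T-\tau(v)$. Inputs from $M$ agree. On a silent link $e$, packets sent before $I_e$ agree by the second claim, those sent during $I_e$ are erased or belong to the transcript, and those sent after $I_e$ arrive too late. On a link $f=(v',v)$ inside $Z$, an unerased packet that arrives in time was sent by slot
\[
t+T-\tau(v)-\delta_f-B_f\le t+T-\tau(v'),
\]
so it agrees by induction.

Taking $v=d$, the destination outputs the same estimate of $m(t)$ for both sequences, a contradiction.
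\end{IEEEproof}

\begin{theorem}\label{thm:upper}
For every network and all $0\le T<W\le\infty$, $C(T,W)\le U(T,W)$.
\end{theorem}

\begin{IEEEproof}
Counting transcripts in Lemma~\ref{lem:transcript} gives
\[
kL\le\sum_{e\in\partial S}c_en\,\big(L\,r_e(w_e(S))+O(1)\big),
\]
where the error term does not depend on $L$. Divide by $nL$, let $L\to\infty$, and minimize over $S$.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:all} is proved in the Appendix.

\section{Results}

We first describe which networks Theorem~\ref{thm:main} covers. A network is series-parallel if it is built from single links by series and parallel composition.

\begin{proposition}\label{prop:classes}
Condition (a) holds for every series-parallel network. On any fixed graph, condition (b) holds for all width vectors outside a finite union of hyperplanes.
\end{proposition}

\begin{IEEEproof}
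The links of a minimum cut form an inclusion-minimal set separating $s$ from $d$. In a series composition, such a set is a minimal separating set of one part. In a parallel composition, it is a union of one for each part. By induction, every $s$--$d$ path meets it exactly once, so the cut is one-way.

A cut $S$ is the set of nodes reachable from $s$ once $\partial S$ is deleted. Different cuts therefore have different link sets, and each tie $c(S)=c(S')$ defines a hyperplane.
\end{IEEEproof}

\begin{corollary}
Consider a chain of hops without propagation delay. Let hop $j$ consist of parallel links of unit width, the $i$th having $N_{j,i}$ arbitrary erasures. For large $T$,
\begin{equation}\label{eq:chain}
C(T,\infty)=\min_j\sum_i\left(1-\frac{N_{j,i}}{T+1-\sum_{l>j}\min_{i'}N_{l,i'}}\right).
\end{equation}
\end{corollary}

The rate of \cite{Multihop}, for one link per hop, and the non-adaptive upper bound of \cite{Multilink}, for two hops, are \eqref{eq:chain} with $l\ne j$ in place of $l>j$. Adaptation thus removes the whole contribution of the upstream hops. With one link per hop, the gain is strict whenever $1\le N_1<\max_jN_j$. Accordingly, the converse stated in \cite{Multihop} does not cover all adaptive relays, as the codes of \cite{Adaptive} already show for two hops.

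For three nodes with unit widths, no propagation delay and bursts of lengths $B_1$ and $B_2$, we obtain for large $T$
\[
C(T,\infty)=\min\left\{\frac{T-B_2}{T-B_2+B_1},\ \frac{T}{T+B_2}\right\}.
\]

For the four-node network of Section~\ref{sec:upper},
\[
C(T,W)=2-\frac{N}{T+1}-\frac{N}{W}-O\Big(\frac1{TW}\Big).
\]
The link $(v,u)$ is used by no maximum flow, yet deleting it replaces $N/W$ by $N/(T+1-N)$. For $W\gg T$, this link halves the loss of rate. The same effect makes the capacity hard to evaluate when minimum cuts are tied.

\begin{corollary}
Computing the coefficient $\kappa$ in Theorem~\ref{thm:all} is NP-hard, even with unit widths, no propagation delay and $B_e\le1$.
\end{corollary}

\begin{IEEEproof}
Let $\Gamma$ be an undirected graph. For each vertex $i$, create a path $s\to u_i\to v_i\to d$ whose middle link has $N_e=B_e=1$. For each edge $\{i,j\}$ with $i<j$, create a path $s\to h_{ij}\to d$ and links $(u_i,h_{ij})$ and $(v_j,h_{ij})$. Only the middle links suffer erasures.

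The listed $s$--$d$ paths are link-disjoint and use all links leaving $s$. So a cut is minimum exactly when it has one link from each of them and no other link. If $(u_i,v_i)$ lies in a minimum cut $S$, this forces $h_{ij}\in S$, and then $(u_j,v_j)$ cannot be silent. The silent middle links therefore form an independent set of $\Gamma$.

Conversely, for an independent set $I$, the set $\{s\}\cup\{u_i:i\in I\}\cup\{h_{ij}:i\in I\}$ is a minimum cut in which $(u_i,v_i)$ is silent for all $i\in I$. Hence $\kappa$ is the independence number of $\Gamma$.
\end{IEEEproof}

\begin{remark}
The order of the gap in Theorem~\ref{thm:main} cannot be improved at $W=T+1$. Take the network of Section~\ref{sec:example} with even $T\ge4$. With period $3T/2+1$, erase slot $0$ on the first link and slots $0,T/2,T$ on the second. The bound of \cite[Section~IV]{Adaptive} applies to this pattern and gives $C\le1-6/(3T+2)$, whereas $U=1-6/(3T+3)$.
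\end{remark}

\section{Conclusion}

We have given a cut-set bound for streaming over acyclic networks of adaptive relays. For $W=\infty$ and long deadlines, it is the exact capacity of generic and of series-parallel networks, and it is within $O(T^{-2})$ of the capacity of every network.

Three questions are not settled here. The threshold $T_0$ given by our proof is large, and we do not determine the capacity below it. For finite $W$ we bound, but do not evaluate, the term of order $1/(TW)$. Finally, we do not know whether $C(T,\infty)=U(T,\infty)$ for large $T$ when there are several minimum cuts and one of them is not one-way.

\appendix

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all}]
Expanding \eqref{eq:U} gives $U(T,\infty)=F-\kappa/T+O(T^{-2})$. Define the constants
\[
a=\lceil H^2|V|c_\Sigma/c_{\min}\rceil,\qquad A_3=2aH^2,\qquad\Theta=A_3+2H,
\]
and put $L=T-|V|\Theta-2H$ and $p=\sum_ec_eB_e/L$. Let
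\[
R=\min_S\Big(c(S)-\sum_{e\in\partial S\text{ silent}}c_eB_e/L\Big).
\]
For large $T$, $R=F-\kappa/L=F-\kappa/T+O(T^{-2})$. By Theorem~\ref{thm:upper}, it suffices to achieve $k=Rn$.

\emph{Encoding.} Each message is network coded separately. Number the nodes $0,\dots,|V|-1$ in topological order, and let $\theta_u$ be $\Theta$ times the number of $u$. For $e=(u,v)$ and $0\le i<L$, node $u$ forms \emph{piece} $i$ of message $t$ in slot $t+\theta_u+i$. The piece consists of $c_en/L$ linear combinations of the symbols of that message available at $u$. Node $v$ regards it as available from slot $t+\theta_u+i+A_3+\delta_e$ on, and replaces it by zero if it was erased. Messages with $t<0$ are zero.

Thus $L$ pieces are formed for each link in each slot, and a packet has room for $L$ pieces. They join a first-in first-out queue in order of increasing $i$. Successive pieces of one message are $L+1$ places apart, so no packet contains two of them.

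Let $J_t=[t,t+L+|V|\Theta]$. For message $t\ge0$, call a link \emph{hit} if it erases a packet sent during $J_t$. Call a node \emph{alerted} if it is reachable from the head of a hit link. By Remark~\ref{rem:header}, every node knows in slot $t+T-H$ whether it is alerted. In that slot, each alerted node sends $pn$ further linear combinations to $d$ by repetition, with priority over the queues. By (F2), they arrive by slot $t+T$.

\emph{Waiting times.} The repeated symbols on a link in one slot come from at most $H$ messages and $|V|$ nodes. Since $pL\le Hc_\Sigma$, they displace at most $a$ pieces. There are fewer than $H$ erasures in all, so at most $H(T+1)$ messages have a hit link. Pieces are therefore displaced in at most $H^2(T+1)$ slots, and no queue ends a slot with more than $aH^2(T+1)$ pieces. For large $T$, each packet has room for at least $L-a\ge(T+1)/2$ pieces, so a piece waits at most $A_3$ slots. Hence unerased pieces arrive by the time they are regarded as available, and all pieces of message $t$ are sent during $J_t$.

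\emph{A static flow.} Fix $t$ and the erasures. Put $L_e=L-B_e$ if $e$ is hit, and $L_e=L$ otherwise. At least $L_e$ pieces of message $t$ survive on $e$. Give $e$ the capacity $c_eL_e/L$, and add a link of capacity $p$ from every alerted node to $d$.

A cut that contains an alerted node has capacity at least $c(S)-p+p\ge R$. In any other cut, every hit link of $\partial S$ is silent, so its capacity is again at least $R$. There is thus a flow of value $R$.

\emph{Scheduling the flow.} On each link $e$, choose surviving pieces with indices $i_0<\dots<i_{L_e-1}$, so that $j\le i_j\le j+B_e$. Decompose the flow into paths, and spread each path uniformly over a parameter $\xi\in[0,1)$. On link $e$, the part with parameter $\xi$ uses piece $i_{\lfloor\xi L_e\rfloor}$. No piece receives more than $c_e/L$, and the index used lies between $\xi L-B_e-1$ and $\xi L+B_e$.

If a path passes through $v$ after $e=(u,v)$, its incoming piece is available by slot $t+\theta_u+\xi L+A_3+H$. Its outgoing piece is formed no earlier than slot $t+\theta_v+\xi L-H$. As $\theta_v-\theta_u\ge\Theta$, the schedule is causal. The added links are realized by the repeated symbols, which are formed after all pieces are available.

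\emph{Decoding.} Consider the time-expanded graph of message $t$, with one unit arc for each surviving coded symbol and unlimited memory at the nodes. We have shown that it has a flow of value $k$, and so it has an integral one. Some choice of coding coefficients, namely routing along this flow, gives the destination a transfer matrix of rank $k$. A $k\times k$ minor of that matrix is therefore a nonzero polynomial in the coefficients.

We use the same coefficients for every $t$. There are finitely many possible sets of erased pieces and alerted nodes. As in \cite{KM}, over a large enough field one choice of coefficients makes all the corresponding minors nonzero. The labels carry the coefficient vectors, so the destination recovers $m(t)$ by slot $t+T$.
\end{IEEEproof}

\end{document}
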